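\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mms}{(\X,\sfd,\mm)}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\F}{{\sf T}}
\newcommand{\W}{W^{1,2}}
\newcommand{\dm}{\,{\rm d}\mm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hess}{{\rm Hess}}
\newcommand{\Test}{{\rm Test}}

\title{Recovering the flat torus from the spectrum of an $\RCD^*(0,N)$ space
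with maximal first cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gigli and Rigoni that an $\RCD^*(0,N)$
space with $N$-dimensional first cohomology group is a flat torus.

The harmonic vector fields are diagonalized on the eigenspaces of the Laplacian,
and their joint eigenfunctions turn out to be the characters of the torus. No
flow of a vector field is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The smooth model for the subject of this note is Bochner's rigidity theorem:

\begin{theorem}[Bochner]
A closed connected Riemannian $n$-manifold with ${\rm Ric}\geq0$ has first Betti
number at most $n$, and equality holds only for flat tori.
\end{theorem}

On such a manifold harmonic 1-forms are parallel. In the equality case they
provide a parallel coframe, so the metric is flat, and one finishes by examining
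the deck transformations of the universal cover.

\bigskip

For $\RCD$ spaces the cohomology groups $H^k_{\rm dR}$ were introduced by Gigli
\cite{G18}, who proved a Hodge theorem and showed that harmonic 1-forms are still
parallel when the curvature is non-negative. Combined with Han's bound
\cite{Han} on the dimension of the tangent module, this gives
$\dim H^1_{\rm dR}(\X)\leq N$ on $\RCD^*(0,N)$ spaces. The equality case was
settled in \cite{GR}:

\begin{theorem}[Gigli--Rigoni]\label{thm:main}
Let $N\in[1,\infty)$ and let $\mms$ be an $\RCD^*(0,N)$ space with
$\dim H^1_{\rm dR}(\X)=N$. Then there is an isometry of $\X$ onto a flat
$N$-dimensional torus which sends $\mm$ to a constant multiple of the volume
measure.
\end{theorem}

Neither compactness nor finiteness of the measure is assumed. The proof in
\cite{GR} integrates the harmonic vector fields by means of the theory of
Regular Lagrangian Flows, obtaining an isometric action of $\R^N$ on $\X$. Most
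of the effort goes into showing that this action is transitive. That step
requires a differential calculus on $\X\times\R^N$, a representation formula for
general flows, and regularity estimates for the velocity fields of Wasserstein
geodesics.

Our purpose is to prove Theorem \ref{thm:main} without any of these tools. We
use the harmonic vector fields $V_1,\dots,V_N$ only to differentiate functions,
through the operators $\partial_jf:=\la\nabla f,V_j\ra$, and argue as follows.
\begin{itemize}
\item[-] The $\partial_j$ act on each eigenspace of the Laplacian as commuting
skew-symmetric matrices. Hence $L^2(\X;\CC)$ has a basis of functions $u_\xi$
such that $\partial_ju_\xi=i\xi_ju_\xi$, with $\xi$ ranging in a set
$\Lambda\subset\R^N$.
\item[-] After normalization, the Leibniz rule gives $|u_\xi|=1$ and
$u_\xi u_\eta=u_{\xi+\eta}$, so $\Lambda$ is a group. It is discrete because the
spectrum is, and it spans $\R^N$ because the $V_j$ are independent.
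\item[-] The $u_\xi$ therefore define a map from $\X$ to the torus dual to
$\Lambda$. Composition with this map takes the Fourier basis to the basis
$(u_\xi)$. So it identifies the two Sobolev spaces, and with them the two
distances.
\end{itemize}
The role of transitivity is thus taken over by the completeness of the
eigenfunctions, which the spectral theorem provides. We use no result of
\cite{GR}. We start from the same results of \cite{G18} and \cite{Han} and from
the Sobolev-to-Lipschitz property, and add two standard facts: the
Bishop--Gromov inequality, and that on a compact $\RCD^*(0,N)$ space the spectrum
is discrete and the eigenfunctions are Lipschitz.

\bigskip

Several of the ideas have earlier sources. The second step and the construction
of the map follow the proof of the Halmos--von Neumann theorem \cite{HvN}, which
identifies an ergodic system with discrete spectrum with a rotation of a compact
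abelian group. That harmonic vector fields commute with the Laplacian was shown
in \cite{GR} through the heat flow on forms; the case we need is obtained here by
an integration by parts. The passage from Sobolev spaces to distances is the
usual one from \cite{AGS} and \cite{G13}, on which \cite{GR} also relies.

Among related results, Honda, Ketterer, Mondello, Perales and Rigoni
\cite[Theorem 4.1]{HKMPR} adapted the proof of \cite{GR} to arbitrary lower Ricci
bounds (compare Remark \ref{rem:K}). Zamora and Zhu \cite{ZZ} used eigenfunctions
to build equivariant homeomorphisms onto a flat torus for spaces already known to
be close to one. Mondino and Wei \cite{MW} and Mondello, Mondino and Perales
\cite{MMP} proved torus rigidity and stability under a different, topological
hypothesis, namely maximal rank of the revised fundamental group or of its
abelianization. See \cite[Section 1.1]{Honda} for the problem of comparing the
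topological Betti number with the number of harmonic forms.

\section{Preliminaries}\label{se:prel}

Throughout, $\mms$ is an $\RCD^*(0,N)$ space with $N\in[1,\infty)$. As in
\cite{GR}, the space is complete and separable, and $\mm$ is non-zero, finite on
bounded sets and has full support. We use the language of \cite{G18} (see also
\cite{GP}) and its first order calculus, in particular the Leibniz rule and the
fact that gradients of functions in $\W(\X)$ generate the tangent module
$L^2(T\X)$. This section states all the other results on $\RCD$ spaces that we
need.

\subsection{Distance, volume and spectrum}

\begin{theorem}[Sobolev-to-Lipschitz property, \cite{AGS}, \cite{AGMR}]\label{thm:stl}
If $f\in\W(\X)$ and $|\nabla f|\leq L$ $\mm$-a.e.\ for some $L\geq0$, then $f$
has an $L$-Lipschitz representative.
\end{theorem}

Since $\mm$ has full support, a continuous $f$ coincides everywhere with this
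representative. Conversely, when $\X$ is compact every $L$-Lipschitz function
$f$ belongs to $\W(\X)$ and has $|\nabla f|\leq L$.

\begin{theorem}[Bishop--Gromov inequality, \cite{Sturm}]\label{thm:bg}
Closed bounded subsets of $\X$ are compact, and
$\mm(B_r(y))\geq(r/R)^N\,\mm(B_R(y))$ for all $y\in\X$ and $0<r\leq R$.
\end{theorem}

For $\lambda\geq0$ put $E_\lambda:=\{f\in D(\Delta):\Delta f=-\lambda f\}$, so
that
\begin{equation}\label{eq:eigen}
\int\la\nabla f,\nabla h\ra\dm=\lambda\int fh\dm
\qquad\forall f\in E_\lambda,\ h\in\W(\X).
\end{equation}

\begin{theorem}[{Spectrum, see \cite[Section 2.2 and Proposition 7.1]{AHPT}}]\label{thm:spec}
Let $\X$ be compact. Then $L^2(\X)$ is the orthogonal Hilbert sum of the spaces
$E_\lambda$, the space $\bigoplus_{\lambda\leq L}E_\lambda$ has finite dimension
for every $L\geq0$, and every eigenfunction has a Lipschitz representative.
\end{theorem}

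The reference assumes $N>1$, which is no restriction because $\RCD^*(0,1)$
implies $\RCD^*(0,2)$. We always work with the Lipschitz representatives. By
\eqref{eq:eigen}, a function orthogonal to all eigenfunctions in $\W(\X)$ is also
orthogonal to them in $L^2(\X)$. Hence on a compact space
\begin{equation}\label{eq:dense}
\text{the eigenfunctions span a dense subspace of }\W(\X).
\end{equation}

\subsection{Second order calculus and harmonic vector fields}

The class $\Test(\X)$ consists of the bounded functions $f\in D(\Delta)$ with
$|\nabla f|\in L^\infty(\X)$ and $\Delta f\in\W(\X)$. If $\X$ is compact, it
contains the eigenfunctions by Theorem \ref{thm:spec}. We write $H^{1,2}_C(T\X)$
for the Sobolev space of vector fields of \cite{G18} and $\nabla_ZV$ for the
covariant derivative.

\begin{theorem}[{\cite[Sections 3.3 and 3.4]{G18}}]\label{thm:calc}
For $f\in\Test(\X)$ the field $\nabla f$ belongs to $H^{1,2}_C(T\X)$, and its
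covariant derivative is the symmetric tensor $\Hess(f)$.

If $V,W\in H^{1,2}_C(T\X)$ and $|V|,|W|\in L^\infty(\X)$, then
$\la V,W\ra\in\W(\X)$ and, for every $Z\in L^2(T\X)$,
\begin{equation}\label{eq:metric}
\big\la\nabla\la V,W\ra,Z\big\ra=\la\nabla_ZV,W\ra+\la V,\nabla_ZW\ra
\qquad\mm\text{-a.e.}
\end{equation}
\end{theorem}

A field $V\in L^2(T\X)$ is called \emph{harmonic} if the dual 1-form lies in the
kernel of the Hodge Laplacian. The next two results are those behind the
inequality $\dim H^1_{\rm dR}(\X)\leq N$.

\begin{theorem}[{\cite[Sections 3.5 and 3.6]{G18}}]\label{thm:hodge}
The vector space of harmonic vector fields is isomorphic to $H^1_{\rm dR}(\X)$.
Every harmonic $V$ belongs to $H^{1,2}_C(T\X)$, satisfies ${\rm div}\,V=0$ and
$\nabla V=0$, and has $\mm$-a.e.\ constant norm $|V|$.
\end{theorem}

The last assertion also follows from Theorem \ref{thm:stl} and the Kato
inequality of \cite{DGP}: for $V\in H^{1,2}_C(T\X)$ one has $|V|\in\W(\X)$ and
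$|\nabla|V||\leq|\nabla V|_{\sf HS}$.

\begin{theorem}[{\cite[Proposition 3.2]{Han}}]\label{thm:han}
If $n$ elements of $L^2(T\X)$ are independent on a Borel set of positive measure,
then $n\leq N$.
\end{theorem}

\section{Calculus Tools}\label{se:tools}

For a harmonic vector field $V$ we put $\partial_Vh:=\la\nabla h,V\ra$. Since
$|V|$ is bounded, $\partial_V$ is continuous from $\W(\X)$ to $L^2(\X)$, and
${\rm div}\,V=0$ means that
\begin{equation}\label{eq:mean}
\int\partial_Vh\dm=0\qquad\forall h\in\W(\X).
\end{equation}

\begin{proposition}[Action on the eigenspaces]\label{prop:act}
Let $\X$ be compact, let $V,W$ be harmonic vector fields and let $\lambda\geq0$.
Then $\partial_V$ and $\partial_W$ map $E_\lambda$ into itself, and their
restrictions to $E_\lambda$ are skew-symmetric for the $L^2$ scalar product and
commute.
\end{proposition}

\begin{proof}
Let $f,g\in\Test(\X)$. The Leibniz rule and \eqref{eq:mean} with $h=fg$ give
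\begin{equation}\label{eq:skew}
\int f\,\partial_Vg\dm=-\int g\,\partial_Vf\dm.
\end{equation}
Apply Theorem \ref{thm:calc} to the pair $\nabla f,V$. As $\nabla V=0$, we get
$\partial_Vf\in\W(\X)$ and
\begin{equation}\label{eq:hess}
\la\nabla\partial_Vf,Z\ra=\Hess(f)(Z,V)\qquad\forall Z\in L^2(T\X).
\end{equation}
The same holds with $W$ in place of $V$, so by the symmetry of the Hessian
\begin{equation}\label{eq:comm}
\partial_W\partial_Vf=\Hess(f)(W,V)=\partial_V\partial_Wf.
\end{equation}
Next, \eqref{eq:metric} for the pair $\nabla f,\nabla g$ and \eqref{eq:hess}
yield
\[
\partial_V\la\nabla f,\nabla g\ra
=\Hess(f)(V,\nabla g)+\Hess(g)(V,\nabla f)
=\la\nabla\partial_Vf,\nabla g\ra+\la\nabla f,\nabla\partial_Vg\ra .
\]
Take $f\in E_\lambda$, $g\in E_\mu$ and integrate this identity. By
\eqref{eq:mean}, \eqref{eq:eigen} and \eqref{eq:skew},
\[
0=\mu\int g\,\partial_Vf\dm+\lambda\int f\,\partial_Vg\dm
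=(\mu-\lambda)\int g\,\partial_Vf\dm .
\]
Thus $\partial_Vf$ is orthogonal to $E_\mu$ for all $\mu\neq\lambda$, and so it
belongs to $E_\lambda$ by Theorem \ref{thm:spec}. The same applies to $W$, and
the remaining claims are \eqref{eq:skew} and \eqref{eq:comm}.
\end{proof}

\section{Proof of the Main Result}

\subsection{Setting}\label{se:setting}

From now on $\dim H^1_{\rm dR}(\X)=N$. By Theorem \ref{thm:hodge} and
polarization, $\la V,W\ra$ is constant whenever $V,W$ are harmonic. This constant
defines a scalar product on the $N$-dimensional space of harmonic fields, and we
fix an orthonormal basis $V_1,\dots,V_N$, so that $\la V_j,V_k\ra=\delta_{jk}$
$\mm$-a.e. We write $\partial_j:=\partial_{V_j}$.

For $f\in\W(\X)$ the field $\nabla f-\sum_j(\partial_jf)V_j$ is pointwise
orthogonal to $V_1,\dots,V_N$, so it vanishes by Theorem \ref{thm:han}. Therefore
\begin{equation}\label{eq:norm}
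|\nabla f|^2=\sum_{j=1}^N|\partial_jf|^2\qquad\mm\text{-a.e.}
\end{equation}
We extend $\partial_j$ and $\Delta$ to complex valued functions by linearity.
With the convention
$|\nabla f|^2:=|\nabla\,{\rm Re}f|^2+|\nabla\,{\rm Im}f|^2$, formula
\eqref{eq:norm} holds on $\W(\X;\CC)$.

We have $\mm(\X)=\int|V_1|^2\dm<\infty$, so after multiplying $\mm$ by a constant
we may assume that $\mm(\X)=1$. The usual proof of the Calabi--Yau volume
estimate now shows that \emph{$\X$ is compact}. Indeed, fix $\bar x\in\X$. If
$r:=\sfd(\bar x,y)>1$, then $B_1(\bar x)\subset B_{r+1}(y)\setminus B_{r-1}(y)$,
and Theorem \ref{thm:bg} gives
\[
0<\mm(B_1(\bar x))\leq\mm(B_{r+1}(y))-\mm(B_{r-1}(y))
\leq1-\Big(\frac{r-1}{r+1}\Big)^N.
\]
The right hand side tends to $0$ as $r\to\infty$, so $\X$ is bounded and hence
compact. The point $\bar x$ stays fixed in what follows.

\subsection{The lattice of frequencies}\label{se:lattice}

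\begin{definition}[Waves]
A wave of frequency $\xi\in\R^N$ is a Lipschitz function $u:\X\to\CC$, not
identically zero, such that
\[
\partial_ju=i\xi_ju\qquad\mm\text{-a.e.},\quad j=1,\dots,N.
\]
We denote by $\Lambda\subset\R^N$ the set of frequencies of all waves.
\end{definition}

\begin{lemma}\label{le:waves}
For each $\xi\in\Lambda$ there is a unique wave $u_\xi$ of frequency $\xi$ with
$u_\xi(\bar x)=1$, and every wave of frequency $\xi$ is a multiple of it. The set
$\Lambda$ is a subgroup of $\R^N$, the family $(u_\xi)_{\xi\in\Lambda}$ is
orthonormal in $L^2(\X;\CC)$, and everywhere on $\X$
\begin{equation}\label{eq:group}
u_0=1,\qquad|u_\xi|=1,\qquad u_\xi\,\overline{u_\eta}=u_{\xi-\eta}
\qquad\forall\xi,\eta\in\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
If $u,v$ are waves of frequencies $\xi,\eta$, the Leibniz rule gives
\begin{equation}\label{eq:prod}
\partial_j(u\bar v)=i(\xi_j-\eta_j)\,u\bar v.
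\end{equation}
When $\xi=\eta$, it follows from \eqref{eq:norm} and Theorem \ref{thm:stl} that
$u\bar v$ is constant. The choice $v=u$ shows that every wave has constant
positive modulus, and then the general case shows that two waves of the same
frequency are proportional. So $u_\xi$ is well defined and $|u_\xi|=1$. Clearly
$0\in\Lambda$ and $u_0=1$.

By \eqref{eq:prod}, $u_\xi\overline{u_\eta}$ is a wave of frequency $\xi-\eta$,
and it equals $1$ at $\bar x$. Hence $\Lambda$ is a group and \eqref{eq:group}
holds. Finally, integrating \eqref{eq:prod} and using \eqref{eq:mean} we get
$\int u_\xi\overline{u_\eta}\dm=0$ for $\xi\neq\eta$.
\end{proof}

\begin{proposition}\label{prop:lattice}
The functions $u_\xi$, $\xi\in\Lambda$, span a dense subspace of $\W(\X;\CC)$,
and $\Lambda$ is a lattice of rank $N$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:act}, $\partial_1,\dots,\partial_N$ are commuting
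skew-Hermitian operators on the finite dimensional space $E_\lambda\otimes\CC$.
They are therefore simultaneously diagonalizable, with purely imaginary
eigenvalues. In other words, $E_\lambda\otimes\CC$ is spanned by waves, hence by
some of the $u_\xi$. The density now follows from \eqref{eq:dense}.

In particular, those $u_\xi$ which are eigenfunctions already form an orthonormal
basis of $L^2(\X;\CC)$. Since the whole family $(u_\xi)$ is orthonormal, every
$u_\xi$ is an eigenfunction. By \eqref{eq:eigen} and \eqref{eq:norm} its
eigenvalue is $\int|\nabla u_\xi|^2\dm=|\xi|^2$. By Theorem \ref{thm:spec}, then,
$\Lambda$ has finitely many points in each ball, so it is a discrete subgroup of
$\R^N$.

It remains to see that $\Lambda$ spans $\R^N$. Let $a\in\R^N$ be orthogonal to
$\Lambda$ and put $V:=\sum_ja_jV_j$. Then
$\partial_Vu_\xi=i(a\cdot\xi)u_\xi=0$ for all $\xi\in\Lambda$, and by density
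$\la\nabla f,V\ra=0$ for all $f\in\W(\X)$. Gradients generate the tangent module,
so $V=0$ and hence $a=0$.
\end{proof}

\subsection{The map $\F$ and conclusion}\label{se:conclusion}

Consider the flat torus
\[
\TT:=\R^N/\Gamma,\qquad
\Gamma:=\{a\in\R^N:\ \xi\cdot a\in2\pi\Z\ \text{ for all }\xi\in\Lambda\},
\]
with its Riemannian distance $\sfd_\TT$ and its volume measure $\mm_\TT$,
normalized to have mass one. Its characters are the functions
$e_\xi(a):=e^{i\xi\cdot a}$, $\xi\in\Lambda$. Their linear combinations, the
trigonometric polynomials, are dense in $C(\TT;\CC)$ and in the classical Sobolev
space $\W(\TT;\CC)$.

Let $\xi^1,\dots,\xi^N$ be a basis of the lattice $\Lambda$. Then
$(e_{\xi^1},\dots,e_{\xi^N})$ is a homeomorphism of $\TT$ onto $(S^1)^N$, where
$S^1$ is the unit circle of $\CC$. Since $|u_\xi|=1$, we can define a continuous
map $\F:\X\to\TT$ by
\[
\F:=(e_{\xi^1},\dots,e_{\xi^N})^{-1}\circ(u_{\xi^1},\dots,u_{\xi^N}).
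\]
By \eqref{eq:group}, the $\xi\in\Lambda$ with $e_\xi\circ\F=u_\xi$ form a
subgroup. It contains $\xi^1,\dots,\xi^N$, so
\begin{equation}\label{eq:char}
e_\xi\circ\F=u_\xi\qquad\forall\xi\in\Lambda.
\end{equation}
The following statement completes the proof of Theorem \ref{thm:main}.

\begin{theorem}
The map $\F$ is an isometry of $\X$ onto $\TT$, and $\F_*\mm=\mm_\TT$.
\end{theorem}

\begin{proof}
{\bf $\F$ is measure preserving and onto.} By \eqref{eq:char} and Lemma
\ref{le:waves}, $\int e_\xi\,{\rm d}\F_*\mm=\int u_\xi\dm$ equals $1$ for $\xi=0$
and $0$ otherwise. So $\F_*\mm$ and $\mm_\TT$ have the same Fourier coefficients,
and they coincide. The compact set $\F(\X)$ then has full measure in $\TT$, hence
it is all of $\TT$.

\medskip\noindent
{\bf $\F$ identifies the Sobolev spaces.} By the first step,
$U\varphi:=\varphi\circ\F$ defines a linear isometry of $L^2(\TT;\CC)$ into
$L^2(\X;\CC)$. If $\varphi$ is a trigonometric polynomial, \eqref{eq:char} gives
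$\partial_j(\varphi\circ\F)=\frac{\partial\varphi}{\partial a_j}\circ\F$, and
thus by \eqref{eq:norm}
\begin{equation}\label{eq:grad}
|\nabla(\varphi\circ\F)|=|\nabla\varphi|\circ\F\qquad\mm\text{-a.e.}
\end{equation}
So $U$ maps the trigonometric polynomials onto the span of the $u_\xi$ and
preserves their $\W$-norm. These two subspaces are dense in $\W(\TT;\CC)$ and
$\W(\X;\CC)$ respectively, the second by Proposition \ref{prop:lattice}. Passing
to the completions and using the continuity of $U$ in $L^2$, we find that $U$
maps $\W(\TT;\CC)$ \emph{onto} $\W(\X;\CC)$ and that \eqref{eq:grad} holds for
every $\varphi\in\W(\TT;\CC)$.

\medskip\noindent
{\bf $\F$ preserves distances.} Fix $x,y\in\X$ and let
$\varphi:=\sfd_\TT(\F(x),\cdot)$. The function $\varphi\circ\F$ is continuous,
belongs to $\W(\X)$ and has $|\nabla(\varphi\circ\F)|\leq1$ by \eqref{eq:grad}.
By Theorem \ref{thm:stl} it is 1-Lipschitz, so
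\[
\sfd_\TT(\F(x),\F(y))=\varphi(\F(y))-\varphi(\F(x))\leq\sfd(x,y).
\]
Conversely, by the second step there is $\psi\in\W(\TT;\CC)$ with
$\sfd(x,\cdot)=\psi\circ\F$ $\mm$-a.e. From $\F_*\mm=\mm_\TT$ and
\eqref{eq:grad} we see that $\psi$ is real and $|\nabla\psi|\leq1$,
$\mm_\TT$-a.e. Thus $\psi$ has a 1-Lipschitz representative, and passing to it
changes $\psi\circ\F$ only on an $\mm$-negligible set. The continuous functions
$\sfd(x,\cdot)$ and $\psi\circ\F$ then agree $\mm$-a.e., hence everywhere, and
\[
\sfd(x,y)=\psi(\F(y))-\psi(\F(x))\leq\sfd_\TT(\F(x),\F(y)).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:K}
The sign of the curvature and the hypothesis on $H^1_{\rm dR}$ served only to
produce the frame $V_1,\dots,V_N$ and to show that $\X$ is compact. Theorems
\ref{thm:stl}, \ref{thm:spec} and \ref{thm:calc} hold under any lower Ricci
bound. Sections \ref{se:tools}, \ref{se:lattice} and \ref{se:conclusion}
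therefore also prove the following, for every $K\in\R$. If the tangent module of
a compact $\RCD^*(K,N)$ space has a pointwise orthonormal basis
$V_1,\dots,V_n\in H^{1,2}_C(T\X)$ with $\nabla V_j=0$ and ${\rm div}\,V_j=0$,
then the space is a flat $n$-torus with a constant multiple of its volume
measure.
\end{remark}

\end{document}
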